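\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diverg}{div}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Vanishing viscosity on the Sierpinski gasket]{Entropy solutions and the vanishing viscosity limit for the Burgers equation on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scalar Burgers equation on the Sierpinski gasket, with convection along a harmonic vector field, has a vanishing viscosity limit for all bounded initial data and all times. For data of finite energy the convergence has an algebraic rate. The limit is an $L^1$-contraction semigroup. Its generator is characterized by Kruzhkov inequalities on the cells of the gasket, with a single state at each junction point. Godunov's scheme on approximating graphs converges to the same limit. The results hold for a class of unimodal fluxes and a class of volume measures that contains the Hausdorff and the Kusuoka measure. The doubling of variables, which is not available on the gasket, is replaced by a colouring argument.
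\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the inviscid Burgers equation on the Sierpinski gasket. We show that solutions of the scalar viscous equation converge as the viscosity tends to zero, we identify the limit by entropy conditions that make no reference to viscosity, and we approximate it on finite graphs. The results are global in time and remain valid after shocks have formed.

On the real line the solutions of
\begin{equation}\label{E:line}
u_t+f(u)_x=\sigma u_{xx}
\end{equation}
converge, as $\sigma\to0$, to the unique entropy solution of $u_t+f(u)_x=0$. For the Burgers flux $f(u)=\frac12u^2$ the convergence goes back to Hopf, \cite{Hopf}. The general theory is due to Kruzhkov, \cite{Kr}, and its semigroup form to Crandall and B\'enilan, \cite{Cr, Be}. For a junction of finitely many roads, vanishing viscosity limits were constructed in \cite{CG} and shown to be unique in \cite{ACD}, building on \cite{AKR}.

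On fractals, Dirichlet forms provide a Laplacian $\mathcal{L}$, \cite{Ki, Str}, and a gradient $\partial$ with divergence $\diverg=-\partial^\ast$, \cite{CS, HRT}. Hinz and Meinert, \cite{HM}, distinguish a vector and a scalar viscous Burgers equation on the gasket. They leave the inviscid equations and the vanishing viscosity limit open. For the vector equation with gradient data, the Cole-Hopf transform reduces the limit to short time asymptotics of Brownian motion, for which see \cite{Kaj, BAK}. The scalar equation, a version of which was solved for positive viscosity in \cite{LQ}, has no such transform. Much less is known about first order equations. Hinz and Schefer, \cite{HS}, treat the linear continuity equation with a divergence free field. They show that weak solutions are in general not unique, and they obtain well-posedness after choosing one of many possible loop and boundary conditions. Eikonal equations on the gasket are studied in \cite{CCM}. In \cite{MT} the Burgers equation is carried from an interval to a fractal by a measure isomorphism, which does not respect the adjacency of cells. We know of no earlier existence or uniqueness theorem for an intrinsic nonlinear hyperbolic conservation law on a fractal.

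We consider the problem
\begin{equation}\label{E:viscous}
u_t+\diverg(f(u)\,b)=\sigma\mathcal{L}u,\qquad u(0)=u_0,
\end{equation}
and its formal limit
\begin{equation}\label{E:inviscid}
u_t+\diverg(f(u)\,b)=0,\qquad u(0)=u_0.
\end{equation}
Here $b$ is a harmonic vector field, the counterpart of a constant field on an interval or a circle. If $f(u)=\frac12u^2$ and, as in \cite{HS}, the volume measure is the energy measure of $b$, then (\ref{E:viscous}) is the scalar Burgers equation $u_t=\sigma\mathcal{L}u-\frac12\star\partial(u^2)$ of \cite{HM}, with the Hodge star taken with respect to $b$. Nonlinearities of this divergence type are also the ones that arise from exclusion processes, \cite{CHT}. Our main result, Theorem \ref{T:main}, states that (\ref{E:inviscid}) has exactly one entropy solution for each bounded $u_0$ and that the solutions of (\ref{E:viscous}) converge to it in $L^1$, locally uniformly in time. For data of finite energy the error is bounded by a power of $\sigma$.

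The classical methods meet three obstacles. There are no translations, and hence no doubling of variables and no $BV$ estimates. The junction points are dense, so there are no roads on which the one-dimensional theory could be used. Finally, the viscous layer at a junction point is self-similar only under $\sigma\mapsto\frac35\sigma$, which leaves room for different limits along different sequences. Our proof has three main steps. We first show that for a unimodal flux the viscous layer at a junction point can be replaced by one effective state, whatever its inner structure. We then use that a cell has only three corners to compare two solutions on it, up to an error of the order of its volume. These errors do not sum to something small. They are removed in the last step by a counting argument: in every cell there is a union of subcells on whose boundary the two solutions are ordered. The estimates on a single cell adapt known ideas, namely Osher's E-condition, \cite{Os}, the dissipativity of the vanishing viscosity germ, \cite{ACD}, and the weak $BV$ estimate for finite volume schemes, \cite{EGH}.

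Section \ref{S:viscous} contains the setup and the viscous equation. In Section \ref{S:entropy} we define entropy solutions, state the main theorems and prove a comparison principle. Section \ref{S:limit} treats the limit $\sigma\to0$, and Section \ref{S:graph} the graph approximation. In the appendix we check our hypotheses for the standard measures and quote what we need from semigroup theory.

\section{Viscous conservation laws on the Sierpinski gasket}\label{S:viscous}

\subsection{Preliminaries on the gasket}
For the facts in this subsection see \cite{Ki, Str, HRT}. Let $K$ be the Sierpinski gasket, $V_0$ the set of its three corners and $\Q_n$ the family of its $3^n$ cells of level $n$. The set of corners of a cell $Q$ is denoted by $V(Q)$, and $V_n:=\bigcup_{Q\in\Q_n}V(Q)$, $V_\ast:=\bigcup_nV_n$. Each point of $V_n\setminus V_0$ is a corner of exactly two cells from $\Q_n$. A cell has three \emph{children} and nine \emph{grandchildren}. With $r:=\frac35$ the standard energy is
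\[\E(u)=\lim_{n\to\infty}r^{-n}\sum_{Q\in\Q_n}\ \sum_{\{p,q\}\subset V(Q)}(u(p)-u(q))^2.\]
Its domain $\F$ is an algebra that embeds compactly into $C(K)$. On a cell of level $n$ a function $u\in\F$ varies by at most $Cr^{n/2}\E(u)^{1/2}$. A continuous function that agrees on each $Q\in\Q_n$ with some element of $\F$ belongs to $\F$.

The energy measures $\nu_{u,v}$, with $\nu_u:=\nu_{u,u}$, have no atoms and have total mass $\E(u,v)$. They obey the Leibniz rule, the chain rule and the Cauchy-Schwarz inequality, and on a cell they depend only on the restrictions of $u$ and $v$ to that cell. The gradient $\partial$ maps $\F$ into the Hilbert space $\mathcal{H}$ of vector fields, and $\langle g\,\partial u,\partial v\rangle_{\mathcal{H}}=\int g\,d\nu_{u,v}$.

We fix a possibly empty set $B\subset V_0$, on which zero Dirichlet conditions will be imposed, and write $\F_B:=\{\varphi\in\F:\varphi|_B=0\}$.

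\subsection{Harmonic vector fields}
We call $b\in\mathcal{H}$ \emph{harmonic} if $\langle b,\partial\varphi\rangle_{\mathcal{H}}=0$ for all $\varphi\in\F_B$ and there is $m_0\geq1$ such that on each cell of level $m_0$ we have $b=\partial h$ with a nonconstant harmonic function $h$ on that cell. Examples are the gradient of a nonconstant harmonic function on $K$, with $B=V_0$, and the circulation of least energy around the central hole, with $B=\emptyset$. We fix a harmonic field $b$ and define $\nu_{b,\varphi}:=\nu_{h,\varphi}$ and $\nu_b:=\nu_h$ cell by cell. \emph{From now on all cells have level at least $m_0$.}

Let $Q\in\Q_n$ have corners $p,p',p''$. The \emph{flux} of $b$ out of $Q$ through $p$ is $b_Q(p):=r^{-n}(2h(p)-h(p')-h(p''))$. The Gauss-Green formula reads
\begin{equation}\label{E:GG}
\nu_{b,\varphi}(Q)=\sum_{p\in V(Q)}b_Q(p)\varphi(p),\qquad\varphi\in\F.
\end{equation}
The three fluxes of a cell sum to zero, and $\sum_{Q\in\Q_n,\,Q\ni p}b_Q(p)=0$ for $p\in V_n\setminus B$. Moreover,
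\begin{equation}\label{E:potential}
h(p)-h(p')=\frac{r^n}{3}\big(b_Q(p)-b_Q(p')\big),\qquad \nu_b(Q)=\frac{r^n}{3}\sum_{p\in V(Q)}b_Q(p)^2.
\end{equation}
If $Q$ has fluxes $b_0,b_1,b_2$, then by the $\frac15$-$\frac25$ rule the child at the first corner has fluxes
\begin{equation}\label{E:child}
b_0,\qquad \tfrac13(b_1-b_0),\qquad \tfrac13(b_2-b_0).
\end{equation}
The number $\beta(p):=|b_Q(p)|$ therefore depends only on $p$. Set $\beta(Q):=\max_{p\in V(Q)}\beta(p)$ and fix a corner $p_Q$ at which the maximum is attained. The other two fluxes of $Q$ vanish or have the sign opposite to $b_Q(p_Q)$. By (\ref{E:child}), \emph{the child containing $p_Q$ meets each of the other two children in a point $p$ with $\beta(p)\geq\beta(Q)/3$}, and every child $R$ satisfies $\beta(Q)/3\leq\beta(R)\leq\beta(Q)$. In particular the numbers $\beta(Q)$ are positive and bounded. To a function $a$ on $V_n$ we assign the step function
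\[a^{(n)}:=\sum_{Q\in\Q_n}a(p_Q)\mathbf{1}_Q.\]

\subsection{Volume measures and flux functions}
Let $\mu$ be an atom free Borel probability measure on $K$ with full support, and let $\|\cdot\|_p$ denote the norm of $L^p=L^p(K,\mu)$. We assume that there are $c_\mu>0$, $\gamma_0<1$ and $C$ such that
\begin{gather}
\mu(R)\geq c_\mu\,\mu(Q)\quad\text{whenever $R$ is a child of $Q$},\label{E:M1}\\
\sum_{Q\in\Q_n}\mu(Q)\min\Big\{1,\frac{\mu(Q)}{\beta(Q)}\Big\}\leq C\gamma_0^n\quad\text{for all }n\geq m_0.\label{E:M2}
\end{gather}
The ratio $\mu(Q)/\beta(Q)$ is the time the flow needs to replace the content of $Q$. By Proposition \ref{P:measures} in the appendix, \emph{both conditions hold for every harmonic $b$ if $\mu$ is the Hausdorff measure, the Kusuoka measure or $\nu_b$}, normalized to have mass one.

The function $f:\R\to\R$ is assumed to be locally Lipschitz with $f(0)=0$ and such that
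\[\theta(a):=\sgn(a)f(a)\]
is an increasing bijection of $\R$ whose inverse is locally H\"older continuous of some order $\kappa\in(0,1]$. Thus $f=|\theta|$. The Burgers flux has $\kappa=\frac12$. The exclusion flux $\rho(1-\rho)$ is covered by setting $u=\rho-\frac12$ and reversing $b$.

Given $M>0$ we write $I:=\{a\in\R:f(a)\leq M\}$ and denote by $L_I$ the set of $I$-valued elements of $L^1$. Every bounded set lies in such an interval $I$. Constants $C$ may depend on $b$, $\mu$, $f$ and $M$, but on nothing else. We put
\[\gamma:=\max\{\gamma_0^{\kappa/2},\,1-c_\mu^2\}<1.\]
Condition (\ref{E:M2}) enters only through the following lemma.

\begin{lemma}\label{L:weights}
Let $S\geq1$ and $a_Q,a_Q'\in I$. If $\sum_{Q\in\Q_n}\beta(Q)|\theta(a_Q)-\theta(a_Q')|^2\leq S$, then $\sum_{Q\in\Q_n}\mu(Q)|a_Q-a_Q'|\leq CS\gamma^n$.
\end{lemma}

\begin{proof}
By (\ref{E:M2}) the cells with $\mu(Q)>\beta(Q)$ have total measure at most $C\gamma_0^n$. On the others we use Cauchy-Schwarz and (\ref{E:M2}). This gives $\sum_Q\mu(Q)|\theta(a_Q)-\theta(a_Q')|\leq CS\gamma_0^{n/2}$. The claim follows from the H\"older continuity of $\theta^{-1}$ and Jensen's inequality.
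\end{proof}

\subsection{The viscous equation}
Throughout, $\sigma$ and $\lambda$ lie in $(0,1]$. Set
\[\mathcal{A}_\sigma(u,\varphi):=\sigma\E(u,\varphi)-\int_Kf(u)\,d\nu_{b,\varphi}.\]
A \emph{solution} to (\ref{E:viscous}) is a bounded function $u\in C([0,\infty),L^2)\cap L^2_{\mathrm{loc}}([0,\infty),\F_B)$ with $u(0)=u_0$ such that $\frac{d}{dt}\int u\varphi\,d\mu+\mathcal{A}_\sigma(u,\varphi)=0$ in the sense of distributions for all $\varphi\in\F_B$.

For $\delta>0$ let $H_\delta$ be a $C^1$-function with $H_\delta=0$ on $(-\infty,0]$, $H_\delta=1$ on $[\delta,\infty)$ and $0\leq H_\delta'\leq2/\delta$.

\begin{proposition}\label{P:viscous}
For each $g\in L_I$ there is a unique $u=:G^\sigma_\lambda g$ in $\F_B\cap L_I$ such that, with $s:=(g-u)/\lambda$,
\begin{equation}\label{E:resolvent}
\mathcal{A}_\sigma(u,\varphi)=\int_Ks\varphi\,d\mu,\qquad\varphi\in\F_B.
\end{equation}
The map $G^\sigma_\lambda$ is an $L^1$-contraction, $\sigma\E(u)\leq C\|s\|_\infty$, and
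\begin{equation}\label{E:modulus}
\|G^\sigma_\lambda g-g\|_1\leq C\lambda^{1/2}(1+\E(g)^{1/2}),\qquad g\in\F_B\cap L_I.
\end{equation}
For $u_0\in L_I$ problem (\ref{E:viscous}) has a unique solution, namely $u^\sigma(t)=\lim_{N}(G^\sigma_{t/N})^Nu_0$.
\end{proposition}

\begin{proof}
We replace $f$ by $f\wedge M$, which changes nothing on $I$. If $f(u)$ in (\ref{E:resolvent}) is frozen to $f(v)$ with $v\in C(K)$, the resulting linear problem has a unique solution. It is bounded in $\F$ and depends continuously on $v$, so Schauder's theorem yields a solution $u$ of (\ref{E:resolvent}).

Let $\Phi\in C^1(\R)$ with $\Phi(0)=0$, and let $\Psi'=f\Phi'$, $\Psi(0)=0$. Then $\int f(u)\,d\nu_{b,\Phi(u)}=\nu_{b,\Psi(u)}(K)=0$, and hence $\sigma\int\Phi'(u)\,d\nu_u=\int s\,\Phi(u)\,d\mu$. The choices $\Phi(a)=H_\delta(a-\max I)$ and $\Phi(a)=-H_\delta(\min I-a)$ show that $u$ takes values in $I$, and $\Phi(a)=a$ gives the energy bound. Testing with $g-u$ gives
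\[\lambda^{-1}\|g-u\|_2^2=\sigma\E(u,g-u)-\int f(u)\,d\nu_{b,g}\leq\tfrac14\E(g)+C\E(g)^{1/2},\]
which implies (\ref{E:modulus}). If $(u',s')$ is a second pair satisfying (\ref{E:resolvent}) and $w=u-u'$, then
\[\int(s-s')H_\delta(w)\,d\mu\geq-C|\nu_{b,w}|(\{0<w<\delta\}),\]
and the right hand side tends to zero with $\delta$. Thus $\|w^+\|_1\leq\|(w+\lambda(s-s'))^+\|_1$, which gives uniqueness and contractivity.

Finally, the compactness of $\F\subset C(K)$ yields $\|w\|_\infty\leq\delta\E(w)^{1/2}+C_\delta\|w\|_2$ for every $\delta>0$. Consequently $\mathcal{A}_\sigma(u,w)-\mathcal{A}_\sigma(u',w)\geq\frac\sigma2\E(w)-C_\sigma\|w\|_2^2$ for all $u,u'\in\F_B$. The last statement now follows from the standard theory of monotone operators, \cite[Chapter 4]{Ba}.
\end{proof}

\section{The inviscid equation on the Sierpinski gasket}\label{S:entropy}

\subsection{Entropy solutions}
If $\mu$ is the Hausdorff measure, then $\nu_b$ is singular with respect to $\mu$, and the product $f(u)b$ has no meaning for $u\in L^\infty$. We therefore use the integral form of the conservation law, with the cells as control volumes. As in \cite{Cr, Be} we begin with the stationary equation.

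\begin{definition}\label{D:stationary}
Let $u,s\in L^\infty$. We call $u$ an \emph{entropy solution} of $\diverg(f(u)b)=s$, and write $(u,s)\in A$, if there is a bounded function $\hat u:V_\ast\to\R$ with the following properties.
\begin{enumerate}
\item[(E1)] For every cell $Q$ and every $k\in\R$,
\[\sum_{p\in V(Q)}b_Q(p)f(\hat u(p))=\int_Qs\,d\mu,\qquad\sum_{p\in V(Q)}b_Q(p)f(\hat u(p)\vee k)\leq\int_{Q\cap\{u>k\}}s\,d\mu.\]
\item[(E2)] $\hat u^{(n)}\to u$ in $L^1$ as $n\to\infty$.
\item[(E3)] $b_Q(p)\hat u(p)\geq0$ whenever $p\in B\cap Q$.
\end{enumerate}
\end{definition}

Since the fluxes of $Q$ sum to zero, $f(\cdot\vee k)$ may be replaced in (E1) by
\[q_k(a):=f(a\vee k)-f(k),\]
the flux of Kruzhkov's entropy $(a-k)^+$. Condition (E3) says that no characteristics enter through $B$. It is the boundary condition of \cite{BLN} for the datum zero. For the evolution problem we use B\'enilan's notion of solution, in which stationary entropy solutions take the place of Kruzhkov's constants.

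\begin{definition}\label{D:evolution}
A bounded function $u\in C([0,\infty),L^1)$ with $u(0)=u_0$ is an \emph{entropy solution} to (\ref{E:inviscid}) if for all $(v,s)\in A$ and $0\leq t_1\leq t_2$,
\[\|u(t_2)-v\|_1-\|u(t_1)-v\|_1\leq\int_{t_1}^{t_2}\Big(\int_{\{u(t)=v\}}|s|\,d\mu-\int_K\sgn(u(t)-v)\,s\,d\mu\Big)dt.\]
\end{definition}

The following two theorems are our main results. Their proofs are completed in Section \ref{S:limit}.

\begin{theorem}\label{T:stationary}
For all $(u,s),(u',s')\in A$ and $\lambda\in(0,1]$ we have
\begin{equation}\label{E:accretive}
\|(u-u')^+\|_1\leq\|(u-u'+\lambda(s-s'))^+\|_1.
\end{equation}
For each $g\in L_I$ there is exactly one $u=:G_\lambda g$ with $(u,(g-u)/\lambda)\in A$. There is $\alpha>0$, independent of $g$, $\lambda$ and $\sigma$, such that
\begin{equation}\label{E:resolventrate}
\|G_\lambda^\sigma g-G_\lambda g\|_1\leq C\lambda^{-1}\sigma^\alpha.
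\end{equation}
\end{theorem}

\begin{theorem}\label{T:main}
For each $u_0\in L^\infty$ problem (\ref{E:inviscid}) has exactly one entropy solution $u$.
\begin{enumerate}
\item[(i)] Any two entropy solutions satisfy $\|(u(t)-u'(t))^+\|_1\leq\|(u_0-u_0')^+\|_1$ for $t\geq0$.
\item[(ii)] For every $T>0$ the solutions $u^\sigma$ to (\ref{E:viscous}) converge to $u$ in $C([0,T],L^1)$ as $\sigma\to0$.
\item[(iii)] If $u_0\in\F_B\cap L_I$, then
\[\sup_{t\leq T}\|u^\sigma(t)-u(t)\|_1\leq C(1+T)(1+\E(u_0)^{1/2})\,\sigma^{\alpha/9}.\]
\end{enumerate}
\end{theorem}

\subsection{Estimates on a single cell}
Suppose that states $a(p)\in I$ and real numbers $j_Q(p)$ are given at the corners of a cell $Q$. We think of $j_Q(p)$ as the mass leaving $Q$ through $p$ per unit time. A number $a_Q\in I$ is called an \emph{$\varepsilon$-centre} of these data if $|\sum_pj_Q(p)|\leq\varepsilon$ and
\begin{equation}\label{E:centre}
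\sgn(a(p)-a_Q)\,\big(j_Q(p)-b_Q(p)f(k)\big)\leq\varepsilon
\end{equation}
for all $p\in V(Q)$ and all $k$ in the closed interval between $a_Q$ and $a(p)$. For $\varepsilon=0$ this is an E-condition as in \cite{Os, ACD}. Because there are only three corners, it follows from Kruzhkov's inequalities.

\begin{lemma}\label{L:median}
Assume that $|\sum_pj_Q(p)|\leq\varepsilon$ and that
\[\sum_{p:\,a(p)>k}\big(j_Q(p)-b_Q(p)f(k)\big)\leq\varepsilon,\qquad k\in I.\]
Then the median of the three states is a $2\varepsilon$-centre.
\end{lemma}

\begin{proof}
If $k$ lies strictly between the median and the largest state, the sum consists of the term of the largest state. If $k$ lies strictly between the smallest state and the median, it omits only the term of the smallest state, and the three terms add up to $\sum_pj_Q(p)$. In both cases (\ref{E:centre}) holds with $2\varepsilon$, and it extends to the endpoints by continuity.
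\end{proof}

\begin{lemma}\label{L:Kato}
Let $j_Q(p)=b_Q(p)f(a(p))$ and $j'_Q(p)=b_Q(p)f(a'(p))$. If both sets of data have $\varepsilon$-centres, then
\[\sum_{p:\,a(p)>a'(p)}\big(j_Q(p)-j_Q'(p)\big)\leq8\varepsilon.\]
\end{lemma}

\begin{proof}
Suppose first that the centres satisfy $a_Q\leq a_Q'$. Given $p$ with $a(p)>a'(p)$, let $k$ be the point of $[a'(p),a(p)]$ nearest to $a_Q$. Either $k=a(p)$ or $a_Q\leq k<a(p)$, and in both cases $j_Q(p)-b_Q(p)f(k)\leq\varepsilon$. Either $k=a'(p)$ or $a'(p)<k\leq a_Q'$, and in both cases $b_Q(p)f(k)-j_Q'(p)\leq\varepsilon$. So the sum is at most $6\varepsilon$. If $a_Q>a_Q'$, the same argument gives $\sum_{a'(p)>a(p)}(j_Q'(p)-j_Q(p))\leq6\varepsilon$, and we add the inequality $\sum_p(j_Q(p)-j_Q'(p))\leq2\varepsilon$.
\end{proof}

\subsection{Oscillation estimates}
Let $S\geq1$. A function $a:V_n\to I$ is called \emph{$S$-admissible at level $n$} if there are numbers $j_Q(p)$, $Q\in\Q_n$, $p\in V(Q)$, such that
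\begin{itemize}
\item the data on each $Q\in\Q_n$ have an $S\mu(Q)$-centre $a_Q$,
\item $\sum_{Q\ni p}j_Q(p)=0$ for $p\in V_n\setminus B$,
\item at each $p\in B$ either $a(p)=0$, or $j_Q(p)=b_Q(p)f(a(p))$ and $b_Q(p)a(p)\geq0$.
\end{itemize}

\begin{lemma}\label{L:dissipation}
If $a$ is $S$-admissible at level $n$, then
\begin{equation}\label{E:dissipation}
\sum_{Q\in\Q_n}\sum_{p\in V(Q)}\beta(p)\,|\theta(a(p))-\theta(a_Q)|^2\leq CS.
\end{equation}
\end{lemma}

\begin{proof}
Write $t_p=\theta(a(p))$, $t_Q=\theta(a_Q)$ and $\varepsilon=S\mu(Q)$. By (\ref{E:centre}) the function
\[t\mapsto\varepsilon+\sgn(t_p-t_Q)\big(b_Q(p)|t|-j_Q(p)\big)\]
is nonnegative between $t_Q$ and $t_p$. It is affine with slope $\pm\beta(p)$ on a subinterval of at least half the length. Integrating, we obtain
\[\tfrac18\beta(p)|t_p-t_Q|^2\leq2M\varepsilon+\int_{t_Q}^{t_p}\big(b_Q(p)|t|-j_Q(p)\big)\,dt.\]
Since $\sum_pb_Q(p)=0$ and $|\sum_pj_Q(p)|\leq\varepsilon$, the sum of the right hand sides over $p\in V(Q)$ is at most
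\[7M\varepsilon+\sum_{p\in V(Q)}\big(\tfrac12b_Q(p)t_p|t_p|-j_Q(p)t_p\big).\]
In the sum over $Q$ the terms with $p\notin B$ cancel. A term with $p\in B$ is either zero or equal to $-\frac12b_Q(p)t_p|t_p|\leq0$.
\end{proof}

This estimate says little about points of small flux, so we leave them out. For $Q\in\Q_n$ let
\[W(Q):=\{p\in V_{n+2}\cap Q:\ \beta(p)\geq10^{-4}\beta(Q)\},\qquad\osc_Qa:=\max_{p\in W(Q)}|a(p)-a(p_Q)|.\]
The set $W(Q)$ contains $p_R$ for every child $R$ of $Q$. Hence $|a^{(n+1)}-a^{(n)}|\leq\osc_Qa$ a.e. on $Q$.

\begin{lemma}\label{L:osc}
If $a$ is $S$-admissible at level $n+1$, then $\|a^{(n+1)}-a^{(n)}\|_1\leq CS\gamma^n$. If it is $S$-admissible at levels $n+1$ and $n+2$, then $\sum_{Q\in\Q_n}\mu(Q)\osc_Qa\leq CS\gamma^n$.
\end{lemma}

\begin{proof}
Let $R$ be a child of $Q\in\Q_n$. By the observation after (\ref{E:child}) we can go from $p_R$ to $p_Q$ in at most two steps, each joining two corners of one child, through points with $\beta\geq\beta(Q)/3$. So $\beta(Q)|\theta(a(p_R))-\theta(a(p_Q))|^2$ is at most a constant times the contribution of the children of $Q$ to (\ref{E:dissipation}) at level $n+1$. We choose for each $Q$ the child that maximizes $|a(p_R)-a(p_Q)|$ and apply Lemma \ref{L:weights}.

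A point of $W(Q)$ is a corner of a grandchild $R'$, contained in a child $R$. Via $p_{R'}$ and $p_R$ it is joined to $p_Q$ by at most five steps within $W(Q)$, each between two corners of a child or of a grandchild. The second estimate follows in the same way.
\end{proof}

\subsection{A comparison principle}
For a family $\mathcal{U}$ of grandchildren of a cell, let $V(\mathcal{U})$ be the set of points that are corners of exactly one member of $\mathcal{U}$.

\begin{lemma}\label{L:colour}
Let $Q\in\Q_n$ and colour the points of $V_{n+2}\cap Q$ with two colours. There is a nonempty family $\mathcal{U}$ of grandchildren of $Q$ such that all points of $V(\mathcal{U})$ have the same colour and $V(\mathcal{U})\cap W(Q)\neq\emptyset$.
\end{lemma}

\begin{proof}
Form a graph with ten vertices, namely the nine grandchildren and one vertex for the exterior of $Q$. Its edges are the fifteen points of $V_{n+2}\cap Q$: a corner of $Q$ joins its grandchild to the exterior, and any other point joins the two grandchildren containing it. One colour, say red, occurs at most seven times. Seven edges cannot connect ten vertices, so the red subgraph has a component $\mathcal{U}$ that does not contain the exterior. The edges leaving $\mathcal{U}$ are the points of $V(\mathcal{U})$, and none of them is red.

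By (\ref{E:potential}) and the maximum principle, $|h-h(p_Q)|\leq\frac23r^n\beta(Q)$ on $Q$. Every grandchild $R$ has $\beta(R)\geq\beta(Q)/9$. So (\ref{E:GG}) and (\ref{E:potential}) give
\[\frac{r^{n+2}}{243}\beta(Q)^2\leq\sum_{R\in\mathcal{U}}\nu_b(R)=\sum_{R\in\mathcal{U}}\sum_{p\in V(R)}b_R(p)(h(p)-h(p_Q))\leq10\,r^n\beta(Q)\max_{p\in V(\mathcal{U})}\beta(p),\]
because only the at most fifteen points of $V(\mathcal{U})$ contribute. It remains to note that $r^2/2430>10^{-4}$.
\end{proof}

We state the comparison principle for approximate solutions, so that it yields uniqueness and both convergence results.

\begin{definition}\label{D:approx}
Let $n\geq m_0$ and $S\geq1$. A pair $(u,s)\in L_I\times L^\infty$ with $\|s\|_\infty\leq S$ is an \emph{$(n,S)$-approximation} if there is a function $\hat u:V_{3n}\to I$ satisfying (E3) such that
\begin{equation}\label{E:link}
\|u-\hat u^{(n)}\|_1\leq S\gamma^n
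\end{equation}
and, for all $Q\in\Q_{3n}$ and $k\in I$,
\begin{equation}\label{E:approx}
\Big|\sum_{p\in V(Q)}b_Q(p)f(\hat u(p))-\int_Qs\,d\mu\Big|\leq S\gamma^n\mu(Q),\qquad\sum_{p\in V(Q)}b_Q(p)q_k(\hat u(p))\leq S\mu(Q).
\end{equation}
\end{definition}

The sums in (\ref{E:approx}) are additive under subdivision, so (\ref{E:approx}) holds for all cells of level at most $3n$. By Lemma \ref{L:median} with $j_Q(p)=b_Q(p)f(\hat u(p))$, the function $\hat u$ is $4S$-admissible at these levels.

\begin{proposition}\label{P:comparison}
Any two $(n,S)$-approximations $(u,s)$ and $(u',s')$ satisfy
\[\|(u-u')^+\|_1\leq\|(u-u'+\lambda(s-s'))^+\|_1+CS\gamma^n,\qquad\lambda\in(0,1].\]
\end{proposition}

\begin{proof}
Call $p\in V_{3n}$ \emph{positive} if $\hat u(p)>\hat u'(p)$ and \emph{negative} otherwise. For a cell $Q$ of level at most $3n$ put
\[\mathcal{K}(Q):=\sum_{p\in V(Q)\text{ positive}}b_Q(p)\big(f(\hat u(p))-f(\hat u'(p))\big).\]
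Lemma \ref{L:Kato} gives $\mathcal{K}(Q)\leq32S\mu(Q)$. The function $\mathcal{K}$ is additive under subdivision, and in its sum over a partition of $K$ into cells only the terms with $p\in B$ remain. These are nonnegative by (E3), because $f$ increases on $[0,\infty)$ and decreases on $(-\infty,0]$.

We construct a partition in $n$ rounds. Initially all cells of $\Q_n$ are active. In each round and for each active cell $Q$ we choose a family $\mathcal{U}$ as in Lemma \ref{L:colour}, set it aside, and replace $Q$ as an active cell by its remaining grandchildren. Let $K_+$ be the union of the cells in those chosen families for which $V(\mathcal{U})$ is positive, and $K_-$ the union of the cells in the other chosen families. Let $K_0$ be the union of the cells that are active at the end. These have level $3n$, and by (\ref{E:M1})
\[\mu(K_0)\leq(1-c_\mu^2)^n\leq\gamma^n.\]

Only points of $V(\mathcal{U})$ contribute to $\sum_{R\in\mathcal{U}}\mathcal{K}(R)$. If they are negative, the sum is zero. If they are positive, it equals $\sum_{R\in\mathcal{U}}\sum_{p\in V(R)}b_R(p)(f(\hat u(p))-f(\hat u'(p)))$, to which the first estimate in (\ref{E:approx}) applies. Summing over the partition we find
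\begin{equation}\label{E:sign}
0\leq\int_{K_+}(s-s')\,d\mu+34S\gamma^n.
\end{equation}

Now let $w=u-u'$ and
\[D:=|u-\hat u^{(n)}|+|u'-\hat u'^{(n)}|+\sum_{l=n}^{3n-2}\sum_{Q\in\Q_l}(\osc_Q\hat u+\osc_Q\hat u')\mathbf{1}_Q.\]
By (\ref{E:link}) and Lemma \ref{L:osc} we have $\|D\|_1\leq CS\gamma^n$. If $\mathcal{U}$ was chosen in $Q$ and $p\in V(\mathcal{U})\cap W(Q)$, then $|w-(\hat u(p)-\hat u'(p))|\leq D$ a.e. on $Q$, by telescoping from level $n$ to the level of $Q$. Hence $w\geq-D$ on $K_+$ and $w\leq D$ on $K_-$. Therefore
\[\|w^+\|_1\leq\int_{K_+}w\,d\mu+\|D\|_1+C\mu(K_0)\leq\int_{K_+}\big(w+\lambda(s-s')\big)\,d\mu+CS\gamma^n,\]
where the last step uses (\ref{E:sign}).
\end{proof}

\section{The vanishing viscosity limit}\label{S:limit}

In the first two subsections we fix $g\in L_I$ and write $u=G^\sigma_\lambda g$ and $s=(g-u)/\lambda$. We put $S:=(1+|I|)/\lambda$, so that $S\geq1$ and $\|s\|_\infty\leq S$.

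\subsection{Viscous fluxes through junction points}
If $\varphi\in\F$ vanishes on $V(Q)$, then $\mathbf{1}_Q\varphi\in\F_B$. By (\ref{E:resolvent}) there are therefore numbers $j_Q(p)$ such that
\begin{equation}\label{E:flux}
\sum_{p\in V(Q)}j_Q(p)\varphi(p)=\int_Qf(u)\,d\nu_{b,\varphi}-\sigma\nu_{u,\varphi}(Q)+\int_Qs\varphi\,d\mu,\qquad\varphi\in\F.
\end{equation}
Taking $\varphi=1$ gives $\sum_pj_Q(p)=\int_Qs\,d\mu$. Taking $\varphi$ supported near $p$ shows that $j_Q(p)$ does not change when $Q$ is replaced by a subcell with corner $p$. Summing over $Q\in\Q_n$ shows that $\sum_{Q\ni p}j_Q(p)=0$ for $p\in V_n\setminus B$. Set
\[T_Q(p,k):=\mathbf{1}_{\{u(p)>k\}}\big(j_Q(p)-b_Q(p)f(k)\big).\]
For $k\in I$ and $0\leq\varphi\in\F$ we have
\begin{equation}\label{E:viscentropy}
\sum_{p\in V(Q)}T_Q(p,k)\varphi(p)\leq\int_Qq_k(u)\,d\nu_{b,\varphi}-\sigma\nu_{u,\varphi}(Q\cap\{u>k\})+\int_{Q\cap\{u>k\}}s\varphi\,d\mu.
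\end{equation}
To see this, subtract $f(k)$ times (\ref{E:GG}) from (\ref{E:flux}), use $\varphi H_\delta(u-k)$ as test function and let $\delta\to0$. Two terms contain $H_\delta'$. One is $-\sigma\int_Q\varphi H_\delta'(u-k)\,d\nu_u\leq0$. The other is bounded by a multiple of $|\nu_{b,u}|(\{k<u<k+\delta\})$, which tends to zero.

By (\ref{E:viscentropy}) with $\varphi=1$ and Lemma \ref{L:median}, the restriction of $u$ to $V_\ast$ is $2S$-admissible at every level. Since $u$ is continuous, $u^{(n)}\to u$ in $L^1$, and Lemma \ref{L:osc} yields
\begin{equation}\label{E:uniform}
\|u-u^{(n)}\|_1\leq CS\gamma^n,
\end{equation}
uniformly in $\sigma$.

\subsection{Junction states}
The value $u(p)$ may lie inside a viscous layer, so $j_Q(p)$ need not be close to $b_Q(p)f(u(p))$, as Lemma \ref{L:Kato} would require. We keep only the sign of $u(p)$ and read off the size of the state from the flux.

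If $\beta(p)=0$, put $\hat u(p):=0$. Otherwise the ratio $j_Q(p)/b_Q(p)$ does not depend on $Q$. Let $y(p)$ be the point of $[0,M]$ nearest to it and define
\[\hat u(p):=\theta^{-1}(\pm y(p)),\]
with the sign of $u(p)$. If $u(p)=0$, we take the sign of $b_Q(p)$ for $p\in B$ and the plus sign for $p\notin B$. Then $\hat u$ has values in $I$ and satisfies (E3). The next lemma shows that this replacement preserves the entropy inequalities.

\begin{lemma}\label{L:junction}
Let $Q\in\Q_n$, $l>n$ and $e:=S\big(3^{n-l}+(1-c_\mu)^l+\sigma^{1/2}r^{-l/2}\big)$. Then
\begin{equation}\label{E:junction1}
|j_Q(p)-b_Q(p)f(\hat u(p))|\leq Ce,\qquad p\in V(Q),
\end{equation}
and for all $k\in I$
\begin{equation}\label{E:junction2}
\sum_{p\in V(Q)}\max\big\{T_Q(p,k),\ b_Q(p)q_k(\hat u(p))\big\}\leq\int_{Q\cap\{u>k\}}s\,d\mu+Ce.
\end{equation}
\end{lemma}

\begin{proof}
For $p\in V(Q)$ let $R\subset Q$ be the cell of level $l$ with corner $p$, and let $b_0=b_Q(p),b_1,b_2$ be its fluxes. By (\ref{E:child}) we have $|b_1-b_2|\leq C3^{n-l}$, and by (\ref{E:M1}) we have $\mu(R)\leq C(1-c_\mu)^l$. Below we choose a function $\psi=\psi_p$ of finite energy on $Q$ with $0\leq\psi\leq1$, $\psi(p)=1$ and $\nu_\psi(Q)\leq Cr^{-l}$, which vanishes outside $R$ and at the other two corners of $R$. For any such function, the energy bound in Proposition \ref{P:viscous} gives $\sigma|\nu_{u,\psi}|(Q)+\int_Q|s|\psi\,d\mu\leq Ce$.

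Put $F(p,k):=\int_Qq_k(u)\,d\nu_{b,\psi}$. From (\ref{E:flux}) and (\ref{E:viscentropy}) with $\varphi=\psi$ we obtain
\begin{equation}\label{E:tested}
\Big|j_Q(p)-\int_Qf(u)\,d\nu_{b,\psi}\Big|\leq Ce,\qquad T_Q(p,k)\leq F(p,k)+Ce.
\end{equation}
From (\ref{E:viscentropy}) with $\varphi=1-\sum_p\psi_p$ we obtain $\sum_pF(p,k)\leq\int_{Q\cap\{u>k\}}s\,d\mu+Ce$. It remains to choose $\psi$ and to prove (\ref{E:junction1}) and
\begin{equation}\label{E:goal}
b_0\,q_k(\hat u(p))\leq F(p,k)+Ce.
\end{equation}

Suppose first that $|b_0|<|b_1-b_2|$. Then $\beta(R)\leq Ce$. We take $\psi$ harmonic on $R$, so that $\nu_\psi(R)=2r^{-l}$. By (\ref{E:potential}) and Cauchy-Schwarz, $|\nu_{b,\psi}|(Q)\leq C\beta(R)$. In view of (\ref{E:tested}), all terms in (\ref{E:junction1}) and (\ref{E:goal}) are then bounded by $Ce$.

Suppose now that $|b_1-b_2|\leq|b_0|$. Then $b_0\neq0$ and $-1\leq b_i/b_0\leq0$ for $i=1,2$. By (\ref{E:potential}) the function $z:=3r^{-l}(h(p)-h)/b_0$ is at least $1$ at the other two corners of $R$. We take $\psi:=1-H_1(z)$ on $R$. Then $\nu_\psi(R)\leq Cr^{-l}$ by (\ref{E:potential}), and
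\[\pi:=b_0^{-1}\nu_{b,\psi}=3r^{-l}b_0^{-2}H_1'(z)\mathbf{1}_R\,\nu_b\]
is a nonnegative measure on $Q$. By (\ref{E:GG}) it has mass one. Since $\int f(u)\,d\pi\in[0,M]$, the first estimate in (\ref{E:tested}) implies (\ref{E:junction1}). Write $y=y(p)$ and
\[m(k):=\int q_k(u)\,d\pi,\qquad\tau(k):=\mathbf{1}_{\{u(p)>k\}}(y-f(k)).\]
With $\delta:=Ce/|b_0|$ and a suitable $C$, the estimates (\ref{E:tested}) give
\begin{equation}\label{E:known}
\Big|y-\int f(u)\,d\pi\Big|\leq\delta,\qquad\sgn(b_0)\big(m(k)-\tau(k)\big)\geq-\delta,\quad k\in I.
\end{equation}
To get (\ref{E:goal}) we show that $\sgn(b_0)\big(m(k)-q_k(\hat u(p))\big)\geq-2\delta$.

Assume that $\hat u(p)$ was defined with the plus sign, so that $u(p)\geq0$. Then $q_k(\hat u(p))=\tau(k)$ for $k<0$ and $q_k(\hat u(p))=(y-f(k))^+\geq\tau(k)$ for $k\geq0$. By (\ref{E:known}) only the case $b_0>0$, $k\geq0$ is left. In this case, letting $k\uparrow0$ in (\ref{E:known}) gives $\int f(u^+)\,d\pi\geq y-\delta$, and Jensen's inequality yields
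\[m(k)=\int\big(f(u^+)-f(k)\big)^+d\pi\geq(y-f(k))^+-\delta,\qquad k\geq0.\]

Assume that $\hat u(p)$ was defined with the minus sign, so that $u(p)\leq0$. Then $q_k(\hat u(p))=0=\tau(k)$ for $k\geq0$ and $q_k(\hat u(p))=\min\{y-f(k),0\}\leq\tau(k)$ for $k<0$. Only the case $b_0<0$, $k<0$ is left. Here (\ref{E:known}) at $k=0$ gives $\int f(u^+)\,d\pi\leq\delta$. For $k<0$ and all $a$ we have $f(a\vee k)\leq f(a^+)+\min\{f(a),f(k)\}$, and so
\[m(k)\leq\delta+\min\{y+\delta,f(k)\}-f(k)\leq q_k(\hat u(p))+2\delta.\qedhere\]
\end{proof}

\begin{proposition}\label{P:approximation}
There is $L>0$, depending only on $c_\mu$ and $\gamma$, such that $(u,s)$ is an $(n,CS)$-approximation with states $\hat u$ whenever $n\geq m_0$ and $\sigma\leq2^{-Ln}$.
\end{proposition}

\begin{proof}
We use Lemma \ref{L:junction} at the levels $n$ and $3n$, with $l=L'n$. If first the integer $L'>3$ and then $L$ are chosen large enough, we have $e\leq3S(\gamma c_\mu^3)^n$ at both levels. By (\ref{E:M1}) this is at most $CS\gamma^n\mu(Q)$ for every $Q\in\Q_{3n}$. So (\ref{E:junction1}) and (\ref{E:junction2}) imply (\ref{E:approx}) with $CS$ in place of $S$. Since $c_\mu\leq\frac13$, we also have $3^ne\leq3S$.

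To prove (\ref{E:link}) we sum (\ref{E:junction2}) over $Q\in\Q_n$. At a point of $V_n\setminus V_0$ both entries of the maximum change sign when we pass from one adjacent cell to the other. The two maxima therefore add up to the absolute difference of the entries. At a point of $V_0$ the maximum is at least $-C$. Hence
\[\sum_{p\in V_n\setminus V_0}\big|T_Q(p,k)-b_Q(p)q_k(\hat u(p))\big|\leq CS,\qquad k\in I,\]
where $Q$ is either cell at $p$. The numbers $u(p)$ and $\hat u(p)$ do not have opposite signs. If $k$ lies strictly between them, then by (\ref{E:junction1}) the term of $p$ is at least $\beta(p)|\theta(\hat u(p))-\theta(k)|-Ce$. Integration with respect to $\theta(k)\in[-M,M]$ gives
\[\sum_{p\in V_n}\beta(p)|\theta(u(p))-\theta(\hat u(p))|^2\leq CS,\]
where the three points of $V_0$ have been added at the cost of a constant. A point equals $p_Q$ for at most two cells $Q\in\Q_n$, so Lemma \ref{L:weights} yields $\|u^{(n)}-\hat u^{(n)}\|_1\leq CS\gamma^n$. Together with (\ref{E:uniform}) this proves (\ref{E:link}).
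\end{proof}

\subsection{Convergence of resolvents and of solutions}

\begin{proof}[Proof of Theorem \ref{T:stationary}]
Let $(u,s),(u',s')\in A$. Choose $I$ so that it contains the values of $u,u',\hat u,\hat u'$, and choose $S\geq1$ with $|s|,|s'|\leq S$. By (E1) and Lemma \ref{L:median} the function $\hat u$ is $2S$-admissible at every level. By (E2) and Lemma \ref{L:osc}, $\|u-\hat u^{(n)}\|_1\leq CS\gamma^n$. Thus $(u,s)$, and likewise $(u',s')$, is an $(n,CS)$-approximation for every $n$. Letting $n\to\infty$ in Proposition \ref{P:comparison} gives (\ref{E:accretive}), and with it uniqueness.

Let $g\in L_I$. For $\sigma,\sigma'\leq2^{-Ln}$, Propositions \ref{P:comparison} and \ref{P:approximation} give
\[\|G^\sigma_\lambda g-G^{\sigma'}_\lambda g\|_1\leq C\lambda^{-1}\gamma^n.\]
Hence $G^\sigma_\lambda g$ has a limit $u\in L_I$ as $\sigma\to0$, and the rate in (\ref{E:resolventrate}) holds with $\alpha$ defined by $2^{-L\alpha}=\gamma$.

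Put $s=(g-u)/\lambda$. Along some sequence $\sigma\to0$ the convergence holds a.e., and the junction states converge at every point of $V_\ast$ to a function $\hat u$. Conditions (E3) and (\ref{E:link}) pass to the limit, and the latter gives (E2). In Lemma \ref{L:junction} we let first $\sigma\to0$ and then $l\to\infty$. This gives the identity in (E1), and the inequality for all $k\in I$ with $\mu(\{u=k\})=0$. For $k<\min I$ the inequality reduces to the identity, and for $k>\max I$ both sides vanish. Both sides are right continuous in $k$, so it holds for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We use the results quoted in Subsection \ref{SS:semigroups}. Choose $I$ with $u_0\in L_I$. By (\ref{E:accretive}) the operator $A$ is accretive in $L^1$, and $G_\lambda$ maps $L_I$ into itself. By (\ref{E:resolventrate}) estimate (\ref{E:modulus}) also holds for $G_\lambda$. The set $\F_B\cap L_I$ is dense in $L_I$, so the domain of the restriction of $A$ to $L_I$ has closure $L_I$. The theorem of Crandall and Liggett shows that $u(t):=\lim_NG_{t/N}^Nu_0$ exists. By B\'enilan's theorem $u$ is the only entropy solution. Statement (i) follows from (\ref{E:accretive}).

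Let $u_0\in\F_B\cap L_I$, $t\leq T$ and $N=\lfloor t/\lambda\rfloor$. Contractivity and (\ref{E:resolventrate}) give
\[\|(G^\sigma_\lambda)^Nu_0-G_\lambda^Nu_0\|_1\leq CT\lambda^{-2}\sigma^\alpha.\]
We apply (\ref{E:Euler}) to the viscous and to the inviscid semigroup and use (\ref{E:modulus}). The result is
\[\|u^\sigma(t)-u(t)\|_1\leq C(1+T)(1+\E(u_0)^{1/2})\lambda^{1/4}+CT\lambda^{-2}\sigma^\alpha.\]
The choice $\lambda=\sigma^{4\alpha/9}$ gives (iii). Statement (ii) follows from (iii) by density and contractivity.
\end{proof}

When $f(u)b$ is defined for $u\in L^\infty$, as it is for the Kusuoka measure and for $\nu_b$, the limit also satisfies the equation and the entropy inequalities in their familiar form.

\begin{corollary}\label{C:weak}
Assume $\nu_b\ll\mu$. Let $u$ be an entropy solution to (\ref{E:inviscid}), let $\eta\in C^2(\R)$ be convex and $q'=\eta'f'$. Then
\[\frac{d}{dt}\int_K\eta(u)\varphi\,d\mu\leq\int_Kq(u)\,d\nu_{b,\varphi},\qquad0\leq\varphi\in\F_B,\]
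in the sense of distributions. Equality holds if $\eta$ is linear.
\end{corollary}

\begin{proof}
Let $v=G^\sigma_\lambda g$ and test (\ref{E:resolvent}) with $\eta'(v)\varphi$. With $\Psi:=f\eta'-q$ we have $\Psi'=f\eta''$ and $\nu_{b,\Psi(v)\varphi}(K)=0$, so that $\int f(v)\,d\nu_{b,\eta'(v)\varphi}=\int q(v)\,d\nu_{b,\varphi}$. By convexity,
\[\lambda^{-1}\int(\eta(v)-\eta(g))\varphi\,d\mu\leq\int q(v)\,d\nu_{b,\varphi}-\sigma\int\eta'(v)\,d\nu_{v,\varphi}.\]
By the energy bound the last term tends to zero with $\sigma$. So the inequality holds without this term for $v=G_\lambda g$. We iterate it and let $\lambda\to0$.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] Shocks do occur. Let $h$ be harmonic with boundary values $0,1,1$, and take $b=\partial h$, $B=V_0$ and $\mu=\frac12\nu_h$. If $v$ solves (\ref{E:line}) on $[0,1]$ with zero boundary values, then $v(2t,h(x))$ solves (\ref{E:viscous}) by the chain rule, compare the cylindrical solutions in \cite{HS}. Theorem \ref{T:main} thus contains the classical theory on the interval.
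\item[(ii)] Uniqueness is asserted in the class of Definition \ref{D:evolution}. We do not claim that the inequalities of Corollary \ref{C:weak} alone determine the solution.
\item[(iii)] Lemma \ref{L:junction} uses that $b$ is harmonic and that $f$ is unimodal. We do not know whether the limit exists for other divergence free fields, for fluxes with several extrema, or for nonzero Dirichlet data. Convection along a field that is not divergence free, such as a general unit field for the Kusuoka measure as in \cite{HM, LQ}, is not covered either.
\end{enumerate}
\end{remark}

\section{Graph approximation for entropy solutions}\label{S:graph}

Let $m\geq3m_0$. We consider the graph whose vertices are the cells of $\Q_m$ and whose edges are the points of $V_m$, directed by $b$. A family $U=(U_Q)_{Q\in\Q_m}$ is identified with a step function on $K$. For $p\in V_m$ with $\beta(p)>0$ let $U_-$ and $U_+$ be the values of $U$ in the cells with $b_Q(p)>0$ and $b_Q(p)<0$, respectively. At $p\in B$ the missing value is taken to be zero. Put
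\[\hat U(p):=\begin{cases}U_-\vee0&\text{if }f(U_-\vee0)\geq f(U_+\wedge0),\\ U_+\wedge0&\text{otherwise,}\end{cases}\]
and put $\hat U(p):=0$ if $\beta(p)=0$. Then $f(\hat U(p))$ is Godunov's flux, and Godunov's scheme is the system of ordinary differential equations
\begin{equation}\label{E:Godunov}
\mu(Q)\frac{d}{dt}U_Q+\sum_{p\in V(Q)}b_Q(p)f(\hat U(p))=0,\qquad U_Q(0)=\frac{1}{\mu(Q)}\int_Qu_0\,d\mu.
\end{equation}

\begin{theorem}\label{T:graph}
Let $u$ be the entropy solution to (\ref{E:inviscid}) with $u_0\in L^\infty$. The solutions $U^m$ to (\ref{E:Godunov}) converge to $u$ in $C([0,T],L^1)$ for every $T>0$. If $u_0\in\F_B\cap L_I$, then
\[\sup_{t\leq T}\|U^m(t)-u(t)\|_1\leq C(1+T)(1+\E(u_0)^{1/2})\,\gamma^{m/27}.\]
\end{theorem}

\begin{proof}
Godunov's flux is nondecreasing in $U_-$ and nonincreasing in $U_+$, and the constants $\min I$ and $\max I$ are a subsolution and a supersolution. As for every monotone conservative scheme, \cite{EGH}, the resolvent $G^m_\lambda$ of (\ref{E:Godunov}) is therefore an $L^1$-contraction of the set of $I$-valued step functions. Let $g$ be such a function, $U=G^m_\lambda g$, $s=(g-U)/\lambda$ and $S=(1+|I|)/\lambda$.

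The function $\hat U$ satisfies (E3), and $\sum_pb_Q(p)f(\hat U(p))=\int_Qs\,d\mu$ for $Q\in\Q_m$. Consider $f$ on the interval between $U_Q$ and $\hat U(p)$. By the definition of $\hat U$ it attains its minimum at $\hat U(p)$ if $b_Q(p)(\hat U(p)-U_Q)>0$, and its maximum there if this product is negative. Hence (\ref{E:centre}) holds with $a=\hat U$, $a_Q=U_Q$, $j_Q(p)=b_Q(p)f(\hat U(p))$ and $\varepsilon=0$. It follows that
\[b_Q(p)q_k(\hat U(p))\leq\mathbf{1}_{\{U_Q>k\}}b_Q(p)\big(f(\hat U(p))-f(k)\big),\]
and the sum of the right hand sides over $p$ is at most $S\mu(Q)$. With $n=\lfloor m/3\rfloor$ we conclude that (\ref{E:approx}) holds for all cells of level at most $m$. Since $U_Q$ is an $S\mu(Q)$-centre, Lemmas \ref{L:dissipation} and \ref{L:weights} give $\|U-\hat U^{(m)}\|_1\leq CS\gamma^m$. Lemma \ref{L:osc} gives $\|\hat U^{(m)}-\hat U^{(n)}\|_1\leq CS\gamma^n$. So $(U,s)$ is an $(n,CS)$-approximation, and by Proposition \ref{P:comparison}
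\[\|G^m_\lambda g-G_\lambda g\|_1\leq C\lambda^{-1}\gamma^{m/3}.\]

Now let $u_0\in\F_B\cap L_I$, $g=U^m(0)$ and $\lambda=\gamma^{4m/27}$. We have $\|g-u_0\|_1\leq Cr^{m/2}\E(u_0)^{1/2}$, and $r^{1/2}\leq\frac89\leq\gamma$. Together with (\ref{E:modulus}) and the last display, this bounds both $\|g-G_{\sqrt\lambda}\,g\|_1$ and $\|g-G^m_{\sqrt\lambda}\,g\|_1$ by $C(1+\E(u_0)^{1/2})\lambda^{1/4}$. We conclude as in the proof of Theorem \ref{T:main}, with $\gamma^{m/3}$ in place of $\sigma^\alpha$.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Standard volume measures}

\begin{proposition}\label{P:measures}
For every harmonic field $b$, conditions (\ref{E:M1}) and (\ref{E:M2}) hold for the normalized Hausdorff measure, the normalized Kusuoka measure and $\nu_b/\nu_b(K)$.
\end{proposition}

\begin{proof}
Up to order and a common factor $\pm\beta(Q)$, the fluxes of a cell $Q$ are $1,-x,x-1$ with $\frac12\leq x\leq1$. By (\ref{E:child}) the ratios $\beta(R)/\beta(Q)$ for its children are at least $1$, $x$ and $(2-x)/3$. The convex function $1+1/x+3/(2-x)$ equals $5$ at $x=\frac12$ and at $x=1$. Consequently
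\[\sum_{Q\in\Q_n}\beta(Q)^{-1}\leq C5^n.\]

Next consider any nonconstant harmonic function on a cell, with fluxes $b_0,b_1,b_2$, and let $N=\sum_ib_i^2$. By (\ref{E:potential}) and (\ref{E:child}) the $i$-th child carries the fraction $\frac1{15}+\frac45b_i^2/N$ of the energy. Since $\sum_ib_i=0$ we have $\sum_ib_i^4=N^2/2$, so the squares of the three fractions add up to $\frac{11}{25}$. Thus $\nu_b$ satisfies (\ref{E:M1}) with $c_\mu=\frac1{15}$, and also
\[\sum_{Q\in\Q_n}\mu(Q)^2\leq C\big(\tfrac{11}{25}\big)^n.\]
The same holds for the Kusuoka measure, which is the sum of the energy measures of two harmonic functions, and for the Hausdorff measure, for which $\mu(Q)=3^{-n}$. By $\min\{1,t\}\leq t^{1/3}$ and H\"older's inequality, the sum in (\ref{E:M2}) is at most
\[\Big(\sum_{Q\in\Q_n}\mu(Q)^2\Big)^{2/3}\Big(\sum_{Q\in\Q_n}\beta(Q)^{-1}\Big)^{1/3}\leq C\big(\tfrac{121}{125}\big)^{n/3}.\qedhere\]
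\end{proof}

\subsection{Nonlinear semigroups}\label{SS:semigroups}
A set $A\subset L^1\times L^1$ is \emph{accretive} if $\|v-v'\|_1\leq\|v-v'+\lambda(s-s')\|_1$ for all $(v,s),(v',s')\in A$ and all $\lambda\in(0,1]$, and then, by convexity, for all $\lambda>0$. Suppose that for $\lambda\in(0,1]$ the resolvents $G_\lambda=(1+\lambda A)^{-1}$ are defined on the closure $X$ of the domain of $A$. By the theorem of Crandall and Liggett, \cite{CL}, the limit $P_tg=\lim_NG^N_{t/N}g$ exists for $g\in X$ and defines a continuous contraction semigroup on $X$. Moreover, for $(v,s)\in A$,
\[\|P_tv-P_{t'}v\|_1\leq2|t-t'|\,\|s\|_1,\qquad\|P_{N\lambda}v-G_\lambda^Nv\|_1\leq2\lambda\sqrt N\,\|s\|_1.\]
Applying these estimates to $v=G_{\sqrt\lambda}\,g$ and $s=(g-v)/\sqrt\lambda$ and using contractivity, we obtain
\begin{equation}\label{E:Euler}
\|P_tg-G_\lambda^{\lfloor t/\lambda\rfloor}g\|_1\leq(4+2\sqrt t\,)\,\|g-G_{\sqrt\lambda}\,g\|_1,\qquad g\in X.
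\end{equation}
B\'enilan's theorem, \cite{Be}, see also \cite[Section 4.1]{Ba}, states the following. If $A$ is accretive and $u$ is a continuous, locally uniform limit of implicit Euler approximations for $A$, then $u$ satisfies the inequalities in Definition \ref{D:evolution} for all $(v,s)\in A$. It is the only function in $C([0,\infty),L^1)$ with the same initial value that does so.

\end{document}
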